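# A covering proof that the two constructive ordinal exponentials coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong, Kraus, Nordvall Forsberg and Xu defined constructive ordinal exponentiation in two ways, by suprema and by decreasing lists. Their main theorem says that the two agree when the base has a trichotomous least element. We give a one-page proof, which shows at the same time that the lists form an ordinal. It uses no induction on lists, no ordinal addition, and no formula for the initial segments of either exponential. In a separate section we use the same method to answer their question about quotiented lists for arbitrary bases.

## 1. Introduction

Let $\alpha^\beta$ be the exponential defined by suprema, and let $\exp(\alpha,\beta)$ be the lexicographically ordered set of decreasing lists. Both are defined in §2. We prove the following theorem, which is Theorem 31 of [1] together with the assertion of Proposition 24 there that the lists form an ordinal.

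**Theorem 1.** *Let $\alpha$ and $\beta$ be ordinals, and suppose that $\alpha$ has a trichotomous least element. Then $\exp(\alpha,\beta)$ is an ordinal, and $\exp(\alpha,\beta)=\alpha^\beta$.*

### Previous work

The classical description of exponentials by functions of finite support is in Sierpiński's book [8, §XIV.15]. Grayson [4] proposed a constructive version using decreasing lists and stated, without proof, that it satisfies the recursion (1) below. For general bases, the claim that his lists form an ordinal implies excluded middle [1, Proposition 42]. Paulson [7, §12] treated the wellfoundedness of decreasing lists in intuitionistic type theory.

Theorem 1 is due to de Jong, Kraus, Nordvall Forsberg and Xu [1], who also formalized it in Agda. They first show that the lists form an ordinal, using three nested inductions for wellfoundedness. They then derive an arithmetic formula for the initial segments of each exponential, and match the formulas by transfinite induction. They also indicate a second proof, through the successor and supremum equations, and report that it takes about the same effort. I know of no other constructive proof.

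### What is new

We verify Grayson's recursion for the lists *before* knowing that they form an ordinal. The lists with exponents at most $b$ form a downward closed subset. This subset is the product of the lists with exponents below $b$ and $\alpha$, so by induction it is an ordinal. These subsets and the empty list cover all lists. This one cover gives transitivity and wellfoundedness, reduces extensionality to a comparison of leading exponents, and exhibits the supremum defining $\alpha^\beta$.

The ingredients are elementary, and splitting off the top digit is a familiar idea (compare [1, Propositions 26 and 28]). The contribution is that they make the preparatory theory of lists and initial segments unnecessary. The complete proof is in §3 and uses no result of [1]. Section 4 compares the proofs.

Section 5 is not needed for Theorem 1. It shows that for *every* base, $\alpha^\beta$ is the set of decreasing lists modulo having the same positive entries. This answers a question in [1, §9].

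## 2. Definitions

As in [1], we work in homotopy type theory [9], without excluded middle, choice or resizing. Sets, subsets and families are small unless stated otherwise. Relations are proposition-valued, and "or" and "there exists" are truncated. A disjunction of mutually exclusive propositions can be used to define a function by cases.

An *ordinal* is a set with a relation $<$ that is transitive, extensional and wellfounded. *Extensional* means that elements with the same predecessors are equal. *Wellfounded* means that every element is accessible, where, inductively, an element is accessible if all its predecessors are. A wellfounded relation is irreflexive. An *isomorphism* is a bijection that preserves and reflects $<$. By univalence, isomorphic ordinals are equal.

A subset is *lower* if it contains all predecessors of its elements. Subsets carry the restricted relation. An example in an ordinal $\beta$ is the initial segment $\beta{\downarrow}b=\{d\mid d<b\}$. Passing to a lower subset $B\subseteq\beta$ does not change the predecessors of its elements. So $B$ is an ordinal, and $B{\downarrow}b=\beta{\downarrow}b$ for $b\in B$.

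We use three standard facts, all of which are already needed to define $\alpha^\beta$.

* Write $\gamma<\delta$ if $\gamma=\delta{\downarrow}d$ for some $d$. This makes the type of ordinals a large ordinal [9, Theorem 10.3.20]. It is partially ordered by putting $\gamma\le\delta$ when $\xi<\gamma$ implies $\xi<\delta$ for all ordinals $\xi$. This is the usual order by simulations [3, Proposition 9].
* Every small family of ordinals has a least upper bound for $\le$ [2, Theorem 5.8].
* For sets with relations $X$ and $Y$, order $X\times Y$ by
$$(x',y')<(x,y)\iff y'<y\ \text{ or }\ (y'=y\text{ and }x'<x).$$
If $X$ and $Y$ are ordinals, so is $X\times Y$ [6, Theorem 61].

**The abstract exponential** is defined by transfinite recursion:
$$\alpha^\beta=\mathbf 1\vee\sup_{b:\beta}\bigl(\alpha^{\beta\downarrow b}\times\alpha\bigr).\tag{1}$$
The right side denotes a single supremum indexed by $\mathbf 1+\beta$.

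**The concrete exponential.** Consider finite lists of pairs $(a,b)$, with *coefficient* $a:\alpha$ and *exponent* $b:\beta$. A list is *decreasing* if each exponent is greater than the next. The *degree* $\deg x$ of a nonempty list $x$ is its first exponent.

An element $\bot:\alpha$ is a *trichotomous least element* if every $a:\alpha$ satisfies $a=\bot$ or $\bot<a$. Given such an element, $\exp(\alpha,\beta)$ is the set of decreasing lists with all coefficients greater than $\bot$, ordered lexicographically. That is, nothing is below the empty list $[\,]$, the empty list is below every nonempty list, and
$$(a',b')::l'<(a,b)::l\iff
\begin{cases}
b'<b,&\text{or}\\
b'=b\text{ and }a'<a,&\text{or}\\
b'=b,\ a'=a\text{ and }l'<l.
\end{cases}\tag{2}$$
In particular, for nonempty lists,
$$x<y\ \Longrightarrow\ \deg x<\deg y\ \text{ or }\ \deg x=\deg y.\tag{3}$$

## 3. The proof

**Lemma 2 (covering).** *Let $X$ be a set with a relation $<$. Suppose $X$ is the union of a family of lower subsets $X_i$, each of which is an ordinal. Then $<$ is transitive and wellfounded. If it is also extensional, then $X=\sup_i X_i$.*

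*Proof.* If $z<y<x$, then all three elements lie in any $X_i$ containing $x$, so $z<x$. By induction in $X_i$, each element of $X_i$ is accessible in $X$, since all its predecessors lie in $X_i$.

Suppose $X$ is also extensional, hence an ordinal. We have $X{\downarrow}x=X_i{\downarrow}x$ for $x\in X_i$. Thus $\xi<X$ if and only if $\xi<X_i$ for some $i$. Hence $X\le\delta$ if and only if $X_i\le\delta$ for all $i$. ∎

**Proof of Theorem 1.** For a lower subset $B\subseteq\beta$, put
$$L_B=\{x\in\exp(\alpha,\beta)\mid x=[\,]\text{ or }\deg x\in B\}.$$
By (3), this is a lower subset of $\exp(\alpha,\beta)$. For $b:\beta$, abbreviate
$$L_b=L_{\beta\downarrow b},\qquad U_b=L_{\{d\,\mid\, d<b\text{ or }d=b\}}.$$
The lists of degree $b$ are exactly the lists $(a,b)::l$ with $a>\bot$ and $l\in L_b$.

**Step 1.** *The following map is an isomorphism:*
$$\varphi:L_b\times\alpha\to U_b,\qquad
\varphi(l,a)=\begin{cases}l&\text{if }a=\bot,\\ (a,b)::l&\text{if }a>\bot.\end{cases}$$

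It is a bijection because $U_b$ is the disjoint union of $L_b$ and the lists of degree $b$. We check that $(l',a')<(l,a)$ if and only if $\varphi(l',a')<\varphi(l,a)$.

* If $a'=a=\bot$, both inequalities say $l'<l$.
* If $a',a>\bot$, both say that $a'<a$, or $a'=a$ and $l'<l$.
* If exactly one of $a',a$ is $\bot$, that pair is below the other, and not conversely. The same holds for the images, because the image of that pair lies in $L_b$ and the other image has degree $b$.

**Step 2.** *Let $B\subseteq\beta$ be lower, and suppose $L_b\cong\alpha^{\beta\downarrow b}$ for all $b\in B$. Then $L_B\cong\alpha^B$.*

The set $L_B$ is the union of its lower subsets
$$\{[\,]\}\cong\mathbf 1\qquad\text{and}\qquad U_b\cong L_b\times\alpha\cong\alpha^{B\downarrow b}\times\alpha\quad(b\in B).$$
These are ordinals, so $L_B$ is transitive and wellfounded by Lemma 2.

For extensionality, let $x,y\in L_B$ have the same predecessors. Only the empty list has no predecessors, so if one of them is empty then both are. Otherwise let $x=(a,b)::l$, and let $c=\deg y$.

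If $d<b$, then the one-entry list $[(a,d)]$ is below $x$, hence below $y$. By (3), $d<c$ or $d=c$. In the second case $c<b$, so $y<x$ and therefore $y<y$, which is impossible. Thus $d<b$ implies $d<c$. By symmetry and the extensionality of $\beta$, we get $b=c$. So $x$ and $y$ both lie in the ordinal $U_b$, and $x=y$.

Lemma 2 and (1) now give
$$L_B=\mathbf 1\vee\sup_{b\in B}\bigl(\alpha^{B\downarrow b}\times\alpha\bigr)=\alpha^B.$$

**Step 3.** By transfinite induction on $c:\beta$, Step 2 with $B=\beta{\downarrow}c$ gives $L_c\cong\alpha^{\beta\downarrow c}$ for all $c$. Step 2 with $B=\beta$ then gives $\exp(\alpha,\beta)\cong\alpha^\beta$. Hence $\exp(\alpha,\beta)$ is an ordinal equal to $\alpha^\beta$. ∎

## 4. Comparison with the earlier proof

| Ingredient of the proof in [1] | In §3 |
|---|---|
| The elements above $\bot$ form an ordinal (Lemmas 2 and 22) | Not needed |
| Wellfoundedness of the lists, by three nested inductions (Proposition 24) | Follows from the cover |
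| Extensionality of the lists, by list induction (Proposition 24) | One comparison of degrees |
| Simulations of exponents lift to lists, by list induction (Lemma 25); reindexing maps $\iota_b,\tau_b$ | Not needed: all lists lie in one set |
| Formulas for initial segments of suprema, products and $\alpha^\beta$ (Proposition 14) | Not needed |
| A sum-and-product formula for the initial segment below any nonempty list (Proposition 26) | Only $U_b\cong L_b\times\alpha$ |
| Matching initial segments in both directions (Theorem 31) | Follows from the same cover |

The second route in [1], through Theorem 27, still needs Proposition 24 and Lemma 25. It also needs a further list induction to show that $\exp(\alpha,-)$ satisfies the supremum equation.

The only inductions in §3 are the one-line accessibility argument in Lemma 2 and the induction in Step 3. Suprema enter only as least upper bounds, and their construction as quotients is never inspected. Unlike those of [1], the proofs here have not been machine-checked.

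## 5. A further application: arbitrary bases

The conclusion of [1] asks whether exponentiation can be defined by quotiented lists when the base need not have a trichotomous least element. It is shown in [1, Proposition 36] that decreasing lists map onto $\alpha^\beta$. We describe a suitable equivalence relation and order purely in terms of lists.

Let $\alpha$ and $\beta$ be any ordinals, and let $D$ be the set of all decreasing lists, with no restriction on coefficients. Call an entry $(a,b)$ *positive* if $a$ has a predecessor. This is Grayson's positivity condition [5, §IX.3]. It need not be decidable, so we cannot simply delete the other entries.

Write concatenation as juxtaposition. Define two relations on $D$:

* $l\sim m$ if $l$ and $m$ have the same positive entries;
* $k\prec l$ if there are decompositions $k=p\,(u,b)\,t$ and $l=p\,(a,b)\,s$ with $u<a$.

Let $Q=D/{\sim}$, and write $\langle l\rangle$ for the class of $l$. Put $\langle k\rangle<\langle l\rangle$ if $k\sim k'\prec l$ for some $k'$.

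**Theorem 3.** *For all ordinals $\alpha$ and $\beta$, this relation is well defined and makes $Q$ an ordinal equal to $\alpha^\beta$.*

We first observe that, for decreasing lists,
$$p\,(a,b)\,s\sim q\,(a',b)\,t\iff p\sim q,\quad a=a',\quad s\sim t.\tag{4}$$
The implication from right to left is clear. For the converse, the three parts of each list consist of its entries with exponent above, equal to, and below $b$. So $p\sim q$ and $s\sim t$, and $a=a'$ holds as soon as $a$ or $a'$ has a predecessor. It follows that $a$ and $a'$ have the same predecessors, so they are equal.

Suppose $u<a$ and $p\,(a,b)\,s\sim m$. The entry $(a,b)$ is positive, so $m=q\,(a,b)\,s'$, and $p\sim q$ by (4). Hence $p\,(u,b)\,t\sim q\,(u,b)\,t\prec m$. This shows that $<$ is well defined on $Q$. It is irreflexive, again by (4).

**Lemma 4.** *The relation $<$ on $Q$ is extensional.*

*Proof.* Suppose $\langle l\rangle$ and $\langle m\rangle$ have the same predecessors. For a positive entry $(a,b)$ of a list $p\,(a,b)\,s$, call $p$ its *prefix*. Its *block* is the inhabited set of all classes of decreasing lists $p\,(u,b)\,t$ with $u<a$. By assumption, the blocks of $l$ and the blocks of $m$ have the same union.

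*(i) If a block of $l$ meets a block of $m$, their prefixes are equivalent.* Write
$$l=p\,(a,b)\,s,\qquad m=q\,(a',c)\,s',\qquad k=p\,(u,b)\,t\sim q\,(v,c)\,t',$$
where $u<a$ and $v<a'$. Let $z$ be a positive entry of $q$. It occurs in $k$, so we can write $q=q_1\,z\,q_2$ and $k=k_1\,z\,k_2$. By (4), $k_1\sim q_1$. Hence $m$ is equivalent to the decreasing list
$$m'=k_1\,z\,q_2\,(a',c)\,s'.$$
If $z$ occurs in the part $(u,b)\,t$ of $k$, then $m'$ begins with $p\,(u,b)$, so $m'\prec l$. This gives $\langle m\rangle<\langle l\rangle$ and thus $\langle m\rangle<\langle m\rangle$, which is impossible. So $z$ occurs in $p$. By symmetry, $p\sim q$.

*(ii) The two lists have the same blocks.* Positive entries at different positions of one list have inequivalent prefixes, since the earlier entry occurs in only one of the two prefixes. Equality of positions is decidable. So by (i), each block of either list meets at most one block of the other. The blocks are inhabited and the two unions agree, which proves the claim.

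*(iii) Entries with the same block are equal.* Let $(a,b)$ in $l$ and $(a',c)$ in $m$ have the same block, with prefixes $p\sim q$. Take $u<a$. For every $d<b$ there are $v<a'$ and $t'$ such that
$$p\,(u,b)\,(a',d)\sim q\,(v,c)\,t'.$$
The positive entry $(a',d)$ does not occur in $p$, hence not in $q$, and it differs from $(v,c)$. So it occurs in $t'$, and $d<c$. By symmetry and extensionality, $b=c$.

Next, for every $u<a$ we have $p\,(u,b)\sim q\,(v,b)\,t'$ for some $v<a'$ and $t'$. By (4), $u=v<a'$. By symmetry and extensionality, $a=a'$.

By (ii) and (iii), $l$ and $m$ have the same positive entries. ∎

**Proof of Theorem 3.** For a lower subset $B\subseteq\beta$, let $Q_B$ consist of the classes of lists that are empty or have degree in $B$. Put $Q_b=Q_{\beta\downarrow b}$, and let $V_b$ consist of the classes of lists of degree $b$. The relation $\prec$ only relates nonempty lists of equal degree. So $Q_B$, $V_b$ and $\{\langle[\,]\rangle\}$ are lower subsets of $Q$.

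By (4), there is a well-defined bijection
$$Q_b\times\alpha\to V_b,\qquad(\langle l\rangle,a)\mapsto\langle(a,b)::l\rangle,$$
where the representative $l$ is empty or has degree below $b$. The $\prec$-predecessors of $(a,b)::l$ are the decreasing lists $(u,b)::t$ with $u<a$, and the lists $(a,b)::k$ with $k\prec l$. So the bijection maps the predecessors of each pair onto the predecessors of its image. It is therefore an isomorphism.

The set $Q_B$ is the union of $\{\langle[\,]\rangle\}\cong\mathbf 1$ and the $V_b$ with $b\in B$. It is extensional by Lemma 4, being a lower subset of $Q$. If $Q_b\cong\alpha^{\beta\downarrow b}$ for all $b\in B$, then Lemma 2 and (1) give $Q_B\cong\alpha^B$. The induction of Step 3 now gives $Q=\alpha^\beta$. ∎
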